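\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xs}{x^{\natural}}
\newcommand{\ys}{y^{\natural}}
\newcommand{\zs}{z^{\natural}}
\newcommand{\noise}{\epsilon^{\mathrm{noise}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Global Convergence of Robust Graph Projection Splitting\\ for Gaussian Phase Retrieval}
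\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graph projection splitting (GPS) and its robust version (RGPS), which has a relaxation parameter $t$, are Douglas--Rachford methods for phase retrieval. Li and Zhao proved that they converge in a small neighborhood of the solution, and observed convergence from random initial points in experiments. We prove global convergence for $m\ge Cn$ complex Gaussian measurements of a signal in $\C^n$. With probability at least $1-e^{-cm}$, for every $t\in[1/2,1)$, RGPS converges to the signal from almost every initial point. The rate is eventually linear, and the reconstruction is stable under noise. Alternating projections is a special case, so this proves Waldspurger's conjecture on random initialization. For GPS, and for RGPS with $t<1/2$, we enlarge the known relative attraction radius from $O(1/m)$ to a constant. We also show that convergence from almost every point does not extend to GPS, because of attracting cycles of period two.
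\end{abstract}

\section{Introduction}

This paper concerns the phase retrieval problem
\begin{equation}\label{eq:prob}
\text{find }\ \xs\in\C^n\qquad\text{given}\qquad b_j=|a_j^*\xs|+\noise_j,\quad j=1,\dots,m,
\end{equation}
where the sampling vectors $a_j$ are independent complex Gaussian vectors and $\xs$ is sought up to a global phase. At least of order $n$ measurements are needed. The question is whether the projection methods used in practice succeed with this many measurements and no special initialization.

Li and Zhao \cite{LZ} introduced GPS and RGPS for \eqref{eq:prob}. Under uniqueness assumptions, their main theorem gives linear convergence of GPS in a ball of unspecified radius smaller than $\min_jb_j/6$. For Gaussian vectors this is a relative radius of order at most $1/m$. They prove a local result for RGPS as well, for $t$ below a threshold that depends on the data. They leave open both the size of the attraction basin and the global convergence seen in their experiments. Local convergence of Douglas--Rachford (DR) and of Luke's relaxation RAAR \cite{Luke} was proved earlier in \cite{CF,LiZhou}. Later work \cite{FZ,PChen} studies the stability of the fixed points of relaxed DR methods.

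More is known for alternating projections. Waldspurger \cite{W} proved convergence from a good initial point when $m\ge Cn$, and from a random one when $m\ge Cn^2$. She conjectured that a random isotropic initial point suffices when $m\ge Cn$. The best result in this direction that we know of is due to Zhang \cite{Z}, and requires $m/\log^3m\ge Cn^{3/2}\log^{1/2}n$. In the real case, random initialization has been analyzed for other algorithms, namely gradient descent on the quartic loss \cite{CCFM} and approximate message passing \cite{CSX}.

A different line of work shows that certain losses have no spurious local minima. This is known for the quartic loss with nearly linear $m$ \cite{SQW} and for smoothed amplitude losses with $m\ge Cn$ \cite{CHLW}. The loss behind projection methods is the nonsmooth amplitude loss $\frac12\sum_j(|a_j^*x|-b_j)^2$. McRae \cite{M} proved the property for an overparametrized version of it, and left open whether overparametrization is needed. There is a second obstacle. The theorems on avoiding saddle points in \cite{Lee,DD} require smoothness or weak convexity, and the amplitude loss has neither.

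Our results are as follows. As in the analysis of \cite{LZ}, there is no regularization term.
\begin{itemize}
\item For $m\ge Cn$ and all $t\in[1/2,1)$, RGPS converges from almost every initial point, and the error of the limit is at most a constant times the noise (Theorem~\ref{thm:main}). Waldspurger's conjecture follows (Corollary~\ref{cor:ap}).
\item The proof removes both obstacles. The complex amplitude loss has no spurious second-order points (Lemma~\ref{lem:land}), and almost every orbit avoids both saddle points and nonsmooth points (Proposition~\ref{prop:avoid}).
\item For $m\ge Cn$ and each $t\in[0,1/2)$, including GPS, the attraction basin contains a ball whose relative radius does not depend on $m$ or $n$ (Theorem~\ref{thm:basin}).
\item The restriction on $t$ in the global theorem cannot be dropped. In the setting of Theorem~\ref{thm:cycle}, GPS and RGPS with $t\le1/4$ return the zero signal from an open set of initial points.
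\end{itemize}
Unlike \cite{CCFM,CSX}, the global theorem does not bound the number of iterations before the iterates approach the solution.

Section 2 recalls the algorithms. Section 3 contains the convergence analysis, with the probabilistic lemmas proved in Section 4. Section 5 lists what remains open.

\paragraph{Notation}
We write $\ip uv=\re(u^*v)$. Orthogonality, derivatives and transposes of real-linear maps refer to this real inner product. The product $u\circ v$, the modulus $|u|$ and the phase $\ph(u)=u/|u|$ are entrywise, with $\ph(0)=0$. The unit circle is $\T$, and $\dist(u,v)=\min_{\alpha\in\T}\norm{u-\alpha v}$. The symbol $\lesssim$ hides an absolute constant.

\section{Algorithms}

\subsection{GPS and Robust GPS}

Let $A=[a_1,\dots,a_m]\in\C^{n\times m}$ have rank $n$. For a scale parameter $\tau\in[0,1]$, put
\[
V=\{(\tau h,A^*h):h\in\C^n\},\qquad \ys=A^*\xs,\qquad \zs=(\tau\xs,\ys).
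\]
Let $M$ be the orthogonal projection onto $V$, let $M^\perp=I-M$, and let $\Phi(x,y)=(x,b\circ\ph(y))$. For $t\in[0,1)$ we abbreviate $\beta=1-t$ and $\kappa=1-2t$. The iteration is $z^{k+1}=T_t(z^k)$, where
\begin{equation}\label{eq:T}
T_t(z)=z+(tI+\beta M)(2\Phi(z)-z)-\Phi(z)=M\Phi(z)+M^\perp(\beta z-\kappa\Phi(z)).
\end{equation}
For $\tau>0$ this is the single-variable form \cite[Section 3]{LZ} of GPS ($t=0$) and RGPS ($t>0$), applied to the sampling vectors $a_j/\tau$ and the signal $\tau\xs$. The primal iterate of \cite{LZ} is $\Phi(z^k)$. For $\tau=0$, the second block of \eqref{eq:T} is DR or its robust version, which is RAAR with parameter $\beta$. For $\tau=0$, $t=1/2$ and $z^0\in V$, it is alternating projections.

\subsection{The Gaussian Model}

From now on the $a_j$ are independent with law $\mathcal{CN}(0,I/m)$. Thus $\tau=m^{-1/2}$ gives the standard Gaussian model of \cite{LZ}, and $\tau=1$ gives a nearly isometric one. We assume throughout that $b>0$ and that $\ys$ has no zero entry. For a fixed nonzero signal without noise, both hold almost surely.

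We say that a statement holds \emph{typically} if there are $C,c>0$ such that it holds with probability at least $1-e^{-cm}$ whenever $m\ge Cn$. The constants depend only on parameters fixed before the word ``typically''. The event is always the same for all $\xs$, all noise vectors and all $\tau$. By homogeneity we take $\norm{\xs}=1$ in all lemmas and proofs.

\section{Convergence Analysis}

\subsection{Equivalence of RGPS and Gradient Descent}\label{sec:grad}

Alternating projections is known to be a gradient method \cite{Fienup}, and damped DR methods are known to have merit functions \cite{LP,TP}. We need an exact gradient form of \eqref{eq:T}. Let $t\in[1/2,1)$ and $L=M+(2t-1)M^\perp$. The range of $L$ is the invariant subspace
\[
W_t=V\quad(t=1/2),\qquad W_t=\C^{n+m}\quad(t>1/2).
\]
Let $\Pi_x,\Pi_y$ send $(x,y)$ to $x$ and $y$. On $W_t$ define $B=\Pi_yL^{1/2}$ and $Q=\beta M^\perp+L^{1/2}\Pi_x^*\Pi_xL^{1/2}$. Since $T_t(z)=\beta M^\perp z+L\Phi(z)$, the substitution $z=L^{1/2}s$ turns $T_t$ into
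\begin{equation}\label{eq:G}
G(s)=Qs+B^*(b\circ\ph(Bs)).
\end{equation}
Here $Q\succeq0$ and $I-Q=\beta M^\perp+B^*B\succ0$. On the set $U$ where $Bs$ has no zero entry,
\begin{equation}\label{eq:E}
G(s)=s-\nabla E(s),\qquad E(s)=\tfrac12\ip s{(I-Q)s}-\ip b{|Bs|}.
\end{equation}
In the variable $z=(x,y)$ we have
\begin{equation}\label{eq:Ez}
E+\tfrac12\norm b^2=\tfrac12\norm{|y|-b}^2+\tfrac\gamma2\norm{M^\perp z}^2,\qquad\gamma=\frac{\beta}{2t-1},
\end{equation}
where the last term is absent for $t=1/2$.

Call $h\in\C^n$ a \emph{second-order point} if $A^*h$ has no zero entry and the amplitude loss has zero gradient and positive semidefinite Hessian at $h$. With $\omega=\ph(A^*h)$, these conditions read
\begin{equation}\label{eq:soc}
A(A^*h-b\circ\omega)=0,\qquad
\norm{A^*v}^2\ge\sum_j\frac{b_j}{|a_j^*h|}\big(\im(\bar\omega_ja_j^*v)\big)^2\quad\text{for all }v\in\C^n.
\end{equation}

\begin{lem}\label{lem:red}
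Let $s\in U$ satisfy $\nabla E(s)=0$ and $\nabla^2E(s)\succeq0$. Write $z=L^{1/2}s$ and $Mz=(\tau h,A^*h)$. Then $h$ is a second-order point and $\norm{M^\perp z}\le\norm{|A^*h|-b}$.
\end{lem}

\begin{proof}
For $t=1/2$ this is immediate from \eqref{eq:Ez}. Let $t>1/2$, $z=(x,y)$, $\omega=\ph(y)$, $p=b\circ\omega$ and $u=A^*h$. The first-order condition is $\gamma M^\perp z+(0,y-p)=0$. It gives $A(y-p)=0$ and $\gamma(u-p)=(1+\gamma)(y-p)$. Hence
\[
A(u-p)=0,\qquad M^\perp z=\frac{(0,p-u)}{1+\gamma},\qquad u_j=r_j\omega_j\quad\text{with}\quad r_j=\frac{(1+\gamma)|y_j|-b_j}{\gamma}.
\]
Test the Hessian of \eqref{eq:Ez} on $(\tau v,\zeta)$, where $v\in\C^n$ and $\zeta\in\C^m$. Since $\norm{M^\perp(\tau v,\zeta)}\le\norm{\zeta-A^*v}$,
\[
\gamma\norm{\zeta-A^*v}^2+\norm\zeta^2-\sum_j\frac{b_j}{|y_j|}\big(\im(\bar\omega_j\zeta_j)\big)^2\ge0.
\]
The square of the variable $\im(\bar\omega_j\zeta_j)$ has coefficient $\gamma r_j/|y_j|$ in this form. Its cross term with $v$ is nonzero because $a_j\neq0$. So $r_j>0$, and therefore $\ph(u)=\omega$. Minimizing over $\zeta$ gives
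\[
\frac\gamma{1+\gamma}\Big(\norm{A^*v}^2-\sum_j\frac{b_j}{r_j}\big(\im(\bar\omega_ja_j^*v)\big)^2\Big)\ge0.\qedhere
\]
\end{proof}

\subsection{Limits of Almost Every Orbit}

The next result is deterministic. Its outline follows the smooth theory \cite{Lee}: local stable sets are null, and so are their preimages. However, $G$ is discontinuous at the boundary of $U$, and its derivative blows up there. We therefore work with the resolvent of a secant operator, which does have a limit.

\begin{prop}\label{prop:avoid}
Let $W$ be a finite-dimensional complex Hilbert space, $0\preceq Q\prec I$ a Hermitian operator on $W$, $B:W\to\C^m$ a linear map, and $b>0$. Define $G,U,E$ as in \eqref{eq:G} and \eqref{eq:E}. Assume that
\begin{enumerate}
\item[(i)] any $\min(m,\dim W)$ of the functionals $s\mapsto(Bs)_j$ are linearly independent;
\item[(ii)] for some $s\in U$, either $DG(s)$ is invertible, or $Q=0$ and $\ker DG(s)=\R s$.
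\end{enumerate}
Then for almost every $s^0\in W$, the orbit $s^{k+1}=G(s^k)$ converges to a point $\bar s\in U$ with $\nabla E(\bar s)=0$ and $\nabla^2E(\bar s)\succeq0$.
\end{prop}

\begin{proof}
\emph{Step 1: preimages of null sets.} Put $\tilde G=G$ in the first case of (ii), and $\tilde G(s)=\norm sG(s)$ in the second. In the second case $G$ is invariant under positive scaling, so the iterates of $\tilde G$ are positive multiples of those of $G$. Moreover, at the point given by (ii), $DG(s)$ maps $s^\perp$ onto itself and $\ip{G(s)}s>0$. So in both cases $D\tilde G$ is invertible at that point.

The set $U$ is the complement of finitely many complex hyperplanes, so it is connected. Hence the real-analytic function $\det D\tilde G$ vanishes only on a null subset of $U$. By the inverse function theorem, the preimage in $U$ of a null set under $\tilde G$ is null. In particular almost every orbit stays in $U$. We consider only such orbits.

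\emph{Step 2: convergence.} Since $E(s)-\frac12\norm s^2$ is concave,
\[
E(s^{k+1})\le E(s^k)-\tfrac12\norm{\nabla E(s^k)}^2.
\]
As $E$ is coercive, the orbit is bounded and $E_k:=E(s^k)-\lim_lE(s^l)$ decreases to $0$. If some $E_k$ vanishes, the orbit is eventually constant. Otherwise we use the \L ojasiewicz inequality in the following form \cite{KP,K}. If $f$ is differentiable and semialgebraic on a bounded open set, then there are $c,\rho>0$ and $\vartheta\in[0,1)$ such that $\norm{\nabla f}\ge c|f|^\vartheta$ wherever $0<|f|<\rho$. Apply it on the intersection of $U$ with a large ball. As in \cite{AMA}, for large $k$,
\[
E_k^{1-\vartheta}-E_{k+1}^{1-\vartheta}\ge\tfrac{1-\vartheta}2E_k^{-\vartheta}\norm{\nabla E(s^k)}^2\ge\tfrac{(1-\vartheta)c}2\norm{s^{k+1}-s^k}.
\]
So the orbit has finite length and converges to some $\bar s\in W$.

Let $S=\{j:(B\bar s)_j=0\}$. The functionals indexed by $S$ are independent. This is (i) when $m\le\dim W$. Otherwise $B$ is injective and $\ip{G(s)}s\ge\ip b{|Bs|}\ge c'\norm s$ for some $c'>0$. Then $\bar s\ne0$, so $|S|<\dim W$ and (i) applies again. Now $B^*(b\circ\ph(Bs^k))=s^{k+1}-Qs^k$ converges, and so do the phases with index outside $S$. By independence, the whole vector $\ph(Bs^k)$ converges to some $\omega^\infty\in\T^m$.

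If $S=\emptyset$, then $\nabla E(\bar s)=0$. Call a limit pair $(\bar s,\omega^\infty)$ \emph{bad} if $S\ne\emptyset$, or if $S=\emptyset$ and $\nabla^2E(\bar s)$ has a negative eigenvalue.

\emph{Step 3: the secant operator.} Fix a bad pair. Let $s,s'\in U$ be such that $(s,\ph(Bs))$ and $(s',\ph(Bs'))$ are close to it. Write $(Bs)_j=r_j\mu_je^{i\varphi_j}$ and $(Bs')_j=r_j'\mu_je^{-i\varphi_j}$, with $r_j,r_j'>0$ and with $\mu_j\in\T$ close to $\omega^\infty_j$. Then
\[
\ph(Bs)_j-\ph(Bs')_j=2i\mu_j\sin\varphi_j=\frac{2i\mu_j}{r_j+r_j'}\im\big(\bar\mu_j(Bs-Bs')_j\big).
\]
Define $\ell_j\in W$ by $\ip{\ell_j}v=\im(\bar\mu_j(Bv)_j)$. We obtain the exact identity
\[
G(s)-G(s')=H(s-s'),\qquad H=Q+\sum_j\frac{2b_j}{r_j+r_j'}\,\ell_j\ell_j^T\succeq0.
\]
Let $H_0$ be $H$ without the terms $j\in S$, and let $R=(I+H_0)^{-1}$. Let $\Lambda$ have the columns $\ell_j$, $j\in S$, and let $\Theta=\diag((r_j+r_j')/(2b_j))_{j\in S}$. The Woodbury identity gives
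\[
(I+H)^{-1}=R-R\Lambda(\Theta+\Lambda^TR\Lambda)^{-1}\Lambda^TR.
\]
As both pairs tend to $(\bar s,\omega^\infty)$, the operator $R$ has a positive definite limit, $\Lambda$ has an injective limit $\bar\Lambda$, and $\Theta\to0$. Therefore $(I+H)^{-1}$ tends to a symmetric operator $J$ with $0\preceq J\preceq I$. If $S\ne\emptyset$, then $J\bar\Lambda=0$. If $S=\emptyset$, then $J=(2I-\nabla^2E(\bar s))^{-1}$. In both cases $J$ has an eigenvalue smaller than $1/2$.

\emph{Step 4: the local stable set is null.} Choose $\theta>1$ such that $\theta\lambda<1-\lambda$ for all eigenvalues $\lambda<1/2$ of $J$. Given $\eta>0$, choose a bounded open neighborhood $\mathcal O\subset W\times\T^m$ of the bad pair on which $\norm{(I+H)^{-1}-J}\le\eta$. Let $Z_{\mathcal O}$ be the set of initial points with $(s^k,\ph(Bs^k))\in\mathcal O$ for all $k\ge0$.

Let $\Delta^k$ be the difference of two such orbits, and put $N=\sup_k\theta^{-k}\norm{\Delta^k}<\infty$. Step 3 gives $\Delta^k=(I+H_k)^{-1}(\Delta^k+\Delta^{k+1})$. So the coordinate $\delta_k$ of $\Delta^k$ along a unit eigenvector of $J$ with eigenvalue $\lambda$ satisfies
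\[
|(1-\lambda)\delta_k-\lambda\delta_{k+1}|\le\eta(1+\theta)\theta^kN.
\]
Below, $C_J$ denotes constants depending only on $J$ and $\theta$. If $\lambda\ge1/2$, then $|\delta_{k+1}|\le|\delta_k|+C_J\eta\theta^kN$, and hence $\sup_k\theta^{-k}|\delta_k|\le|\delta_0|+C_J\eta N$. If $\lambda<1/2$, then
\[
\sup_k\theta^{-k}|\delta_k|\le\frac{\theta\lambda}{1-\lambda}\sup_k\theta^{-k}|\delta_k|+C_J\eta N,
\]
and hence the supremum is at most $C_J\eta N$. Let $P$ be the spectral projection of $J$ for $[1/2,1]$. Summing over an eigenbasis gives $N\le C_J\norm{P\Delta^0}+C_J\eta N$. For small $\eta$ it follows that $\norm{\Delta^0}\le2C_J\norm{P\Delta^0}$. Thus $Z_{\mathcal O}$ is a Lipschitz image of a subset of the proper real subspace $\ran P$, and it is null.

\emph{Step 5: conclusion.} Countably many of these neighborhoods cover all bad pairs. The union $Z$ of the corresponding sets $qZ_{\mathcal O}$, over all positive rationals $q$, is null. If an orbit has a bad limit pair, then $s^k\in Z_{\mathcal O}$ for one of these $\mathcal O$ and all large $k$. When $Q=0$, the same is true of $\lambda s^k$ for $\lambda$ near $1$, so every positive multiple of $s^k$ lies in $Z$. In both cases $\tilde G^k(s^0)\in Z$ for some $k$. By Step 1, such points $s^0$ form a null set.
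\end{proof}

\subsection{Estimates for Gaussian Measurements}

The three lemmas of this subsection are proved in Section 4.

\begin{lem}\label{lem:gauss}
For $\epsilon\in(0,1/10]$ there is $K\ge1$ such that typically the following hold for all unit vectors $u,h\in\C^n$, where $\nu=\re(\overline{\ph(A^*u)}\circ A^*h)$:
\begin{enumerate}
\item[(a)] $\big|\norm{A^*h}^2-1\big|\le\epsilon$;
\item[(b)] $\sum_j(|a_j^*h|^2-K|a_j^*u|^2)_+\le\epsilon^2$;
\item[(c)] $\norm\nu^2\ge\frac12-\frac12(\im u^*h)^2-\epsilon$;
\item[(d)] $\norm\nu\lesssim\ip{|A^*u|}{|\nu|}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:land}
There is an absolute constant $c_0>0$ such that typically, if $\norm\noise\le c_0$, then every second-order point $h$ satisfies $\dist(h,\xs)\lesssim\norm\noise$.
\end{lem}

For the third lemma let $b=|\ys|$. Call $z=(x,y)$ \emph{aligned} if $\norm{z-\zs}=\dist(z,\zs)$. For an aligned point put
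\[
e=z-\zs,\qquad d=\Phi(z)-\zs,\qquad w=e-d,\qquad D=\norm e^2-\norm w^2.
\]
An index $j$ on these vectors refers to the second block. We have $D=\norm{\Pi_xd}^2+\sum_jD_j$, where
\[
D_j=|e_j|^2-|w_j|^2=\frac{|y_j|}{b_j}|d_j|^2\quad\text{if }y_j\ne0,\qquad D_j=|d_j|^2\quad\text{if }y_j=0.
\]
In particular $\norm w\le\norm e$ and $|d_j|\le2|e_j|$. Alignment gives $\ip{i\zs}e=0$, and $\ip{i\Phi(z)}w=0$ always holds. Therefore
\begin{equation}\label{eq:phase}
|\ip{i\zs}d|=|\ip{id}w|\le\norm e\norm d.
\end{equation}

\begin{lem}\label{lem:loc}
For $\epsilon\in(0,1/10]$ there is $r\in(0,\epsilon]$ such that typically every aligned $z$ with $\norm e\le r$ satisfies
\[
\norm{Md}^2\le\tfrac34D+\epsilon\norm d^2.
\]
\end{lem}

The lemma will be combined with the following form of \eqref{eq:T}:
\begin{equation}\label{eq:step}
T_t(z)-\zs=Md+M^\perp(\beta w+td)=\beta(Md+M^\perp w)+td.
\end{equation}

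\subsection{Global Convergence of RGPS}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that, for $m\ge Cn$, the following holds with probability at least $1-e^{-cm}$. Let $t\in[1/2,1)$, $\tau\in[0,1]$ and $\xs$ be arbitrary, and let $\norm\noise\le c\norm\xs$. Then for Lebesgue-almost every $z^0\in W_t$, the iterates \eqref{eq:T} converge to a point $z^\infty$ with
\[
\dist(z^\infty,\zs)\le C\norm\noise.
\]
In the noiseless case $z^\infty=\alpha\zs$ for some $\alpha\in\T$, and for all large $k$,
\[
\dist(z^{k+1},\zs)^2\le\Big(1-\frac{1-t}5\Big)\dist(z^k,\zs)^2.
\]
\end{theorem}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:avoid} for the map of Section~\ref{sec:grad}. For $t>1/2$, (i) holds because $B$ is onto. For $t=1/2$ it holds because, almost surely, any $n$ of the $a_j$ are independent. For (ii), note that
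\[
\ker DG(s)=\{v\in\ker Q:\im(\overline{\ph(Bs)}\circ Bv)=0\},\qquad\ker Q=\{v\in V:\Pi_xv=0\}.
\]
There are three cases.
\begin{itemize}
\item If $\tau>0$, then $\ker Q=\{0\}$.
\item If $\tau=0$ and $t>1/2$, choose $s$ with $Bs=(1,\dots,1)$. The kernel is trivial, since the real Gaussian map $h\mapsto\im(A^*h)$ is almost surely injective for $m\ge2n$.
\item If $\tau=0$ and $t=1/2$, then $Q=0$. Choose $s=\zs$, and let $(0,A^*h)$ be in the kernel. After subtracting a real multiple of $\xs$, we may assume $\ip\xs h=0$. Lemma~\ref{lem:gauss}(c), applied to $ih$, forces $h=0$. So the kernel is $\R s$.
\end{itemize}
Thus almost every orbit converges to a point to which Lemma~\ref{lem:red} applies. With $h$ as in that lemma, Lemmas~\ref{lem:gauss}(a) and~\ref{lem:land} give
\[
\dist(z^\infty,\zs)\le\dist(Mz^\infty,\zs)+\norm{|A^*h|-b}\lesssim\dist(h,\xs)+\norm\noise\lesssim\norm\noise.
\]

For the rate, use the last expression in \eqref{eq:step}, convexity, and Lemma~\ref{lem:loc} with $\epsilon=1/40$. For aligned $z$ near $\zs$,
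\[
\dist(T_t(z),\zs)^2\le\beta\big(\norm w^2+\tfrac34D+\tfrac1{40}\norm d^2\big)+t\norm d^2.
\]
As $z\to\zs$ we have $|y_j|/b_j\to1$, so $\norm d^2\le(1+o(1))D$. The right side is then at most $\beta\norm w^2+(1-\beta/5)D\le(1-\beta/5)\norm e^2$. Since $T_t$ commutes with global phases, the claim follows.
\end{proof}

The case $\tau=0$, $t=1/2$ is the conjecture of \cite{W}, with an exponentially small failure probability and without isotropy.

\begin{cor}\label{cor:ap}
Fix $\xs\ne0$, and let $m\ge Cn$ and $b=|A^*\xs|$. Let $x^0$ be independent of $A$, with a density on $\C^n$ or on its unit sphere. With probability at least $1-e^{-cm}$, the iterates $x^{k+1}=(AA^*)^{-1}A(b\circ\ph(A^*x^k))$ converge to $\xs$ up to a global phase.
\end{cor}

The sphere is allowed because $x^1$ does not depend on $\norm{x^0}$.

\begin{remark}
When the dual variables of \cite{LZ} start at zero, the sequence \eqref{eq:T} starts at $(tI+\beta M)(x^0,y^0)$. For $t=1/2$, Theorem~\ref{thm:main} therefore covers their initialization by a random point of the graph. For $t>1/2$ it covers any pair $(x^0,y^0)$ with a joint density, such as a point of the graph plus an arbitrarily small Gaussian perturbation.
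\end{remark}

\subsection{Attraction Radius of GPS}

In a ball of constant radius, some entries $y_j$ can vanish or point opposite to $\ys_j$, so the linearization used in \cite{LZ} is not available. For $t>0$ the damping absorbs these entries. For GPS there is no damping, and we bound their total contribution along the orbit.

\begin{theorem}\label{thm:basin}
For each $t\in[0,1/2)$ there is $r_t>0$ such that typically, in the noiseless case, the following holds for every $z^0\in\C^{n+m}$ with $\delta_0:=\dist(z^0,\zs)\le r_t\norm\zs$. If $t>0$, then
\[
\dist(z^k,\zs)^2\le\Big(1-\tfrac12\min\{t,(\tfrac12-t)^2\}\Big)^k\delta_0^2.
\]
If $t=0$, then
\[
\sup_k\dist(z^k,\zs)^2\le\tfrac32\delta_0^2,\qquad\sum_{k=0}^\infty\dist(\Phi(z^k),\zs)^2\lesssim\delta_0^2.
\]
In particular, the primal iterates of GPS converge to the solution up to a global phase.
\end{theorem}

\begin{proof}
We have $2\ip wd=D-\norm d^2$. By \eqref{eq:step} and Lemma~\ref{lem:loc}, every aligned $z$ with $\norm e\le r$ satisfies
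\begin{equation}\label{eq:one}
\dist(T_t(z),\zs)^2\le\norm{Md}^2+\norm{\beta w+td}^2\le\beta^2\norm w^2+\big(\tfrac34+t\beta\big)D+(\epsilon-t\kappa)\norm d^2.
\end{equation}
Here $\frac34+t\beta=1-(\frac12-t)^2$ and $\norm d\le2\norm e$. For $t>0$, the choice $\epsilon=\frac18\min\{t,(\frac12-t)^2\}$ proves the claim.

Let $t=0$. Multiplying the $a_j$ by unimodular numbers does not affect the conclusions of Lemmas~\ref{lem:gauss} and~\ref{lem:loc}, so we may assume $\ys=b$. Let $\hat z^k=(\hat x^k,\hat y^k)$ be an aligned rotation of $z^k$, with associated quantities $e^k,d^k,D^k$, and put $\delta_k=\norm{e^k}$. Suppose that $\delta_k\le r$ for all $k\le N$, and set
\[
Y=Y_N=\sum_{k\le N}\norm{d^k}^2,\qquad X=\delta_0^2+\epsilon Y.
\]
We shall prove that $Y\lesssim X+Y^{3/2}$, with a constant independent of $\epsilon$ and $N$.

\emph{Step 1: energy bounds.} By \eqref{eq:one}, $\delta_{k+1}^2\le\delta_k^2-\frac14D^k+\epsilon\norm{d^k}^2$. Summing, and using Lemma~\ref{lem:loc} again,
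\begin{equation}\label{eq:energy}
\max_{k\le N+1}\delta_k^2\le X,\qquad\sum_{k\le N}D^k\le4X,\qquad\sum_{k\le N}\norm{Md^k}^2\le4X.
\end{equation}
Write $T_0(\hat z^k)=e^{i\theta_k}\hat z^{k+1}$. Then $\theta_k$ is the argument of $(\zs)^*T_0(\hat z^k)=\norm\zs^2+(\zs)^*d^k$, so \eqref{eq:phase} gives $|\theta_k|\lesssim\epsilon\norm{d^k}$. Alignment does not increase the error and preserves the norm of its $M^\perp$ part. Hence $\norm{Me^{k+1}}\le\norm{Md^k}$. The iteration now reads
\begin{equation}\label{eq:rec}
\hat z^{k+1}=\hat z^k-d^k+f^k,\qquad f^k=M(2d^k-e^k)+(1-e^{i\theta_k})\hat z^{k+1},
\end{equation}
and the preceding bounds show that $\sum_{k<N}\norm{f^k}^2\lesssim X$.

\emph{Step 2: entries with $\re\hat y_j^k>0$.} For such an entry, with $k<N$, we claim that
\[
|d_j^k|^2\lesssim D_j^k+D_j^{k+1}+|f_j^k|^2.
\]
This is clear if $|\hat y_j^k|\ge b_j/2$ or $|f_j^k|\ge b_j$. Otherwise $|\hat y_j^{k+1}|\le4b_j$ by \eqref{eq:rec}. For every $l$,
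\begin{equation}\label{eq:im}
b_j\im\hat y_j^l=|\hat y_j^l|\im d_j^l.
\end{equation}
Taking imaginary parts in \eqref{eq:rec} therefore gives
\[
\tfrac12|\im d_j^k|\le|\im\hat y_j^{k+1}|+|f_j^k|\le2(D_j^{k+1})^{1/2}+|f_j^k|.
\]
The claim follows, since $\re\hat y_j^k>0$ implies $|d_j^k|^2\le2(\im d_j^k)^2$. So these entries contribute $\lesssim X$ to $Y$. By \eqref{eq:energy}, the same is true of the first blocks $\Pi_xd^k$ and of the term $k=N$.

\emph{Step 3: the other entries.} Let $S$ be the set of $j$ such that $\re\hat y_j^k\le0$ for some $k<N$. Put $\sigma_j=-\sum_{k<N}\re d_j^k$. We always have $\frac12|d_j^k|^2\le-b_j\re d_j^k\le|d_j^k|^2$. Thus $\sigma\ge0$ and $\ip b\sigma\le Y$, and the remaining entries contribute at most $2\sum_{j\in S}b_j\sigma_j$ to $Y$. For $j\in S$ we have $\sigma_j\ge b_j$, so
\[
\sum_{j\in S}b_j^2\le Y.
\]
Summing the real parts of \eqref{eq:rec} gives
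\[
\sigma=\re(\hat y^N-\hat y^0)+\nu+\chi,\qquad\chi=\sum_{k<N}\re\big((e^{i\theta_k}-1)\hat y^{k+1}\big),
\]
where $\nu=\re(A^*h)$ for some $h$. The first term has norm at most $2\sqrt X$. By \eqref{eq:im} and Cauchy--Schwarz,
\[
\ip b{|\chi|}\lesssim\sum_{k<N}\big(\theta_k^2+|\theta_k|\norm{d^{k+1}}\big)\lesssim\epsilon Y.
\]
Lemma~\ref{lem:gauss}(d) now gives $\norm\nu\lesssim\ip b{|\nu|}\lesssim Y+\sqrt X$. Consequently
\[
\sum_{j\in S}b_j\sigma_j\le\sqrt Y\big(2\sqrt X+\norm\nu\big)+\ip b{|\chi|}\lesssim\sqrt{XY}+Y^{3/2}+X.
\]

\emph{Step 4: induction.} Add the contributions and absorb the term $\sqrt{XY}$. For an absolute constant $C_1\ge3$ we get $Y\le C_1(\delta_0^2+\epsilon Y+Y^{3/2})$. Fix $\epsilon=1/(4C_1)$. Then
\begin{equation}\label{eq:boot}
Y_N\le\epsilon^2\quad\Longrightarrow\quad Y_N\le2C_1\delta_0^2.
\end{equation}
Let $\delta_0$ be so small that $(2C_1+6)\delta_0^2\le r^2$. We show that $\delta_N^2\le\frac32\delta_0^2$ and $Y_N\le2C_1\delta_0^2$ for all $N$. This is true for $N=0$. If it holds up to $N-1$, then \eqref{eq:energy} gives $\delta_N^2\le\frac32\delta_0^2\le r^2$. Hence $Y_N\le Y_{N-1}+4\delta_N^2\le r^2\le\epsilon^2$, and \eqref{eq:boot} completes the induction. Finally, $\dist(\Phi(z^k),\zs)\le\norm{d^k}$.
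\end{proof}

\begin{remark}
A constant relative error is what truncated spectral initialization provides with $m\ge Cn$ \cite{CC,W}. For $t=0$ we do not claim a geometric rate on the whole ball.
\end{remark}

\subsection{Attracting Cycles for Small $t$}

For $\omega\in\T^m$, define the real-linear maps $A_Rh=\re(\bar\omega\circ A^*h)$ and $A_Ih=\im(\bar\omega\circ A^*h)$. The cycles are built from the following phase vectors, which are constructed in Section 4.

\begin{lem}\label{lem:bal}
Let $b=|\ys|$.
\begin{enumerate}
\item[(i)] For $\epsilon>0$, typically there is $\omega\in\T^m$ such that $A(b\circ\omega)=0$ and both $A_R^TA_R$ and $A_I^TA_I$ are within $\epsilon$ of $I/2$ in operator norm.
\item[(ii)] For fixed $n$ and $\xs$, with probability tending to one as $m\to\infty$, there is $\omega\in\T^m$ such that $A(b\circ\omega)=0$ and $A_R^TA_R=A_I^TA_I=AA^*/2$.
\end{enumerate}
\end{lem}

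\begin{theorem}\label{thm:cycle}
In the noiseless case, there is a nonempty open set of points $z^0\in\C^{n+m}$ whose orbits approach a cycle of period two and satisfy $Mz^k\to0$, in each of the following situations:
\begin{enumerate}
\item[(i)] typically, for $\tau=1$ and every $t\in[0,1/4]$;
\item[(ii)] for $t=0$ and every $\tau\in(0,1]$, with probability tending to one as $m\to\infty$ with $n$ and $\xs$ fixed.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\omega$ from the corresponding part of Lemma~\ref{lem:bal}, and let $z=\frac\kappa{1+\beta}(0,b\circ\omega)$. Both $z$ and $\Phi(z)$ are orthogonal to $V$, so $T_t(z)=-z$. Since $T_t$ is odd, $z$ is a fixed point of $T_t^2$, with derivative $J^2$, where $J=DT_t(z)$.

The map $A_I$ is injective, so the nearby solutions $\omega'\in\T^m$ of $A(b\circ\omega')=0$ form a manifold of dimension $m-2n$. Each gives a fixed point of $T_t^2$. For $t=0$, so does $(0,(b/2+\theta)\circ\omega')$ for every small $\theta\in\R^m$ with $A(\theta\circ\omega')=0$, and $A_R$ is injective too. Thus $z$ lies on a manifold of fixed points of $T_t^2$, of dimension $m-2n$ for $t>0$ and $2(m-2n)$ for $t=0$.

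Write $y=\omega\circ(iy_I+y_R)$ with $y_I,y_R$ real. In the coordinates $(x,y_I,y_R)$ we have $D\Phi(z)=\diag(1,(1+\beta)/\kappa,0)$. Since $T_t=\beta I-\kappa\Phi+\beta M(2\Phi-I)$,
\[
J=\diag(t,-1,\beta)+\beta M\diag(1,3/\kappa,-1).
\]
The subspace $\mathcal N=\C^n\times\ran A_I\times\ran A_R$ contains $V$. Both $\mathcal N$ and $\mathcal N^\perp$ are invariant under $J$. On $\mathcal N^\perp$ the eigenvalues are $-1$ and $\beta$, each with multiplicity $m-2n$.

It suffices to show that $J|_{\mathcal N}$ has spectral radius less than one. Indeed, take local coordinates $(u,v)$ in which the manifold is $\{v=0\}$. By the dimension count, all eigenvalues of $J^2$ transverse to the manifold then lie in the open unit disk. In a suitable norm, one step of $T_t^2$ near $z$ contracts $\norm v$ by a fixed factor and moves $u$ by $O(\norm v)$. So every nearby orbit of $T_t^2$ converges to a point of the manifold, and the cycle through that point is orthogonal to $V$.

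By polar decomposition, identify $\mathcal N$ with $(\R^{2n})^3$ so that
\[
V=\{(\tau h,(A_I^TA_I)^{1/2}h,(A_R^TA_R)^{1/2}h)\}.
\]
In case (ii), diagonalizing $AA^*$ splits $J|_{\mathcal N}$ into the $3\times3$ blocks
\[
J_\mu=\diag(t,-1,\beta)+\beta vv^T\diag(1,3/\kappa,-1),\qquad v=\big(\sqrt{1-\mu},\sqrt{\mu/2},\sqrt{\mu/2}\big)^T.
\]
Here $\mu=\sigma^2/(\tau^2+\sigma^2)\in(0,1)$, and $\sigma$ is a singular value of $A$. By the Schur--Cohn criterion, the roots of a real cubic $p(\lambda)=\lambda^3+c_2\lambda^2+c_1\lambda+c_0$ lie in the open unit disk if
\[
p(1)>0,\qquad p(-1)<0,\qquad|c_1-c_0c_2|<1-c_0^2.
\]
For $t=0$ the characteristic polynomial of $J_\mu$ is $\lambda^3-\lambda^2+(2\mu-1)\lambda+1-\mu$. The conditions become $\mu>0$, $-3\mu<0$ and $\mu<\mu(2-\mu)$. This proves (ii).

In case (i), $J|_{\mathcal N}$ is within $O(\epsilon)$ of $J_{1/2}\otimes I$ in operator norm. The characteristic polynomial of $J_{1/2}$ has coefficients
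\[
c_2=-\frac\beta4\Big(1+\frac3\kappa\Big),\qquad c_1=\frac{3t}{4\kappa}-\frac{t^2}4,\qquad c_0=\frac{\beta^2}2-\frac{3t^2\beta}{4\kappa}.
\]
For $t\in[0,1/4]$ we have $c_1\ge0$ and $0<c_0\le\beta^2/2$. So $p(1)=t\beta/4+c_0>0$ and $p(-1)<0$. Next, $c_0|c_2|\le1/2$ because $\beta^3\le\kappa$. Also $c_1+c_0^2\le3t/(4\kappa)+\beta^4/4<1/2$, since this bound is convex in $t$ and is below $1/2$ at both endpoints. The criterion is therefore satisfied. By compactness, some fixed power of $J_{1/2}$ has norm at most $1/2$ for all $t\in[0,1/4]$. For a small absolute $\epsilon$, the same power of $J|_{\mathcal N}$ has norm less than one.
\end{proof}

\section{Technical Details for the Proofs}

We begin with a uniform law of large numbers, proved by the usual net argument.

\begin{lem}\label{lem:ulln}
Let $F:\C^2\to\R$ be a Borel function that is bounded on the unit sphere, continuous on $\{\xi_1\ne0\}$, and satisfies $F(s\xi)=s^2F(\xi)$ for $s\ge0$. Let $\epsilon>0$ and $g\sim\mathcal{CN}(0,I_n)$. Typically, for all unit vectors $u,h$,
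\[
\Big|\sum_jF(a_j^*u,a_j^*h)-\E F(g^*u,g^*h)\Big|\le\epsilon.
\]
\end{lem}

\begin{proof}
Let $\xi=(g^*u,g^*h)$ and $\eta>0$. Both coordinates of $\xi$ are standard complex Gaussians, so
\[
\mathbb P(|\xi_1|<\eta\norm\xi)\le\mathbb P(|\xi_1|^2<\eta)+\mathbb P(\norm\xi^2>1/\eta)\le3\eta.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:tail}
\E\big[\norm\xi^2\,\mathbf 1\{|\xi_1|<\eta\norm\xi\}\big]\lesssim\sqrt\eta.
\end{equation}
On the unit sphere choose Lipschitz functions $F_-\le F\le F_+$, bounded by $\sup|F|$, with $F_+-F_-\le\eta$ where $|\xi_1|\ge\eta$. Extend them homogeneously. By \eqref{eq:tail}, $\E(F_+-F_-)(\xi)\to0$ as $\eta\to0$, uniformly in $u,h$ and $n$. So we may assume that $F$ is Lipschitz on the sphere.

Then $|F(\xi)-F(\xi')|\le C_F(\norm\xi+\norm{\xi'})\norm{\xi-\xi'}$. On the typical event $\norm A\le3$, both the sum and the expectation are Lipschitz in $(u,h)$, with a constant depending only on $F$. It is thus enough to obtain accuracy $\epsilon/2$ on a net of at most $e^{C'n}$ pairs. For one pair, Bernstein's inequality for subexponential variables bounds the failure probability by $2e^{-c'm}$. Here $C',c'$ depend only on $F$ and $\epsilon$, so a union bound finishes the proof.
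\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Parts (a)--(c) follow from Lemma~\ref{lem:ulln}. In (b), the expectation tends to zero uniformly as $K\to\infty$, by \eqref{eq:tail}. In (c), it equals $(\re u^*h)^2+\frac12(1-|u^*h|^2)$.

For (d), note that $\nu$ does not change when a real multiple of $iu$ is added to $h$. By homogeneity we may assume that $u^*h$ is real and $\norm h=1$. Use (a)--(c) with $\epsilon=1/10$, and sum the inequalities
\[
\nu_j^2\le\sqrt K|a_j^*u||\nu_j|+(|a_j^*h|^2-K|a_j^*u|^2)_+.
\]
This gives $\sqrt K\ip{|A^*u|}{|\nu|}\ge1/3$, while $\norm\nu\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Apply Lemma~\ref{lem:gauss} with $u=\xs$ and a small accuracy $\eta$, and let $r=\eta^2/\sqrt K$. The set $S=\{j:|e_j|>\eta b_j\}$ satisfies $\sum_{j\in S}b_j^2\le\eta^2/K$. Let $d'$ be $d$ with the entries in $S$ replaced by zero, and let $\omega=\ph(\ys)$. For $j\notin S$,
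\[
D_j\ge(1-\eta)|d_j|^2,\qquad|\re(\bar\omega_jd_j)|=\frac{|d_j|^2}{2b_j}\le\eta|d_j|.
\]
In particular $\norm{d'}^2\le D+\eta\norm d^2$.

Let $v=(\tau h,A^*h)$ be a unit vector of $V$ orthogonal to $i\zs$. By (a), $(1+\tau^2)\norm h^2=1+O(\eta)$ and $\im((\xs)^*h)=O(\eta)$. By (c), $\nu=\re(\bar\omega\circ A^*h)$ has $\norm\nu^2\ge\frac14-O(\eta)$. By (b), $\sum_{j\in S}|a_j^*h|^2\le2\eta^2\norm h^2$. Split $v$ into $(0,\omega\circ\nu)$ and an orthogonal remainder of squared norm $1-\norm\nu^2$. Then
\[
|\ip vd|\le|\ip v{d'}|+O(\eta)\norm d\le\tfrac{\sqrt3}2\norm{d'}+O(\eta)\norm d.
\]
By \eqref{eq:phase}, the component of $d$ along $i\zs$ has norm $O(\eta)\norm d$. Hence $\norm{Md}^2\le\frac34D+O(\eta)\norm d^2$. Take $\eta$ to be a small multiple of $\epsilon$.
\end{proof}

In the next proof, as in \cite{SQW}, negative curvature is found in the direction of the signal. The Hessian contains the unbounded weights $b_j/|a_j^*h|$. Only a lower bound on them is needed, so they can be truncated.

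\begin{proof}[Proof of Lemma~\ref{lem:land}]
Let $g_1,g'$ be independent standard complex Gaussians, and let $g_2=\rho g_1+\sqrt{1-\rho^2}\,g'$ for $\rho\in[0,1]$. Define the continuous functions
\[
f_1(\rho)=\E|g_1||g_2|,\qquad f_2(\rho)=\E|g_2|\re(\bar g_2\ph(g_1)),\qquad f_3(\rho)=\E|g_2|^2\min\Big\{K_0,\frac{|g_2|}{|g_1|}\Big\}.
\]
We have $f_1(0)=\pi/4$ and $f_1(1)=1$. As $K_0\to\infty$, $f_3(0)$ tends to $\Gamma(5/2)\Gamma(1/2)=3\pi/4$. Fix $K_0$ such that $f_3(0)>2f_1(0)$. Removing the phase of $g_1$ by rotation invariance, we find
\[
f_2(\rho)-\rho f_1(\rho)=\sqrt{1-\rho^2}\;\E\Big[\big|\rho|g_1|+\sqrt{1-\rho^2}\,g'\big|\re g'\Big].
\]
This is positive for $0<\rho<1$, as one sees by pairing $g'$ with $-\overline{g'}$. Therefore the system
\begin{equation}\label{eq:sys}
\lambda=f_1(\rho),\qquad\lambda\rho=f_2(\rho),\qquad2\lambda\ge f_3(\rho)
\end{equation}
has no solution in $[0,2]\times[0,1]$ other than $(\lambda,\rho)=(1,1)$.

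Let $h=\lambda u$ be a second-order point, with $\lambda>0$ and $\norm u=1$. After a global rotation, $\rho=u^*\xs\in[0,1]$. Test the equation in \eqref{eq:soc} against $u$ and against $\xs$, and add the inequalities for $v=\xs$ and $v=i\xs$. This gives
\begin{gather*}
\lambda\norm{A^*u}^2=\sum_jb_j|a_j^*u|,\qquad\lambda\ip\ys{A^*u}=\sum_jb_j\re(\overline{\ys_j}\,\omega_j),\\
2\lambda\norm\ys^2\ge\sum_j\frac{b_j|\ys_j|^2}{|a_j^*u|}\ge\sum_jb_j|\ys_j|\min\Big\{K_0,\frac{|\ys_j|}{|a_j^*u|}\Big\}.
\end{gather*}
Replacing $b$ by $|\ys|$ changes the rightmost sum in each relation by $O(\norm\noise)$. By Lemma~\ref{lem:ulln} with a small accuracy $\eta$, the pair $(\lambda,\rho)$ lies in $[0,2]\times[0,1]$ and satisfies \eqref{eq:sys} up to errors $O(\eta+c_0)$. By compactness, it is as close to $(1,1)$ as we wish once $\eta$ and $c_0$ are small. So we may assume $\dist(A^*h,\ys)\le r$, where $r$ is the radius of Lemma~\ref{lem:loc} for $\epsilon=1/40$.

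Apply that lemma with $\tau=0$ and the noiseless data $|\ys|$, after rotating $h$ so that $z=(0,A^*h)$ is aligned. The equation in \eqref{eq:soc} says that $z=M(0,b\circ\omega)$, so $e=Md+M(0,\noise\circ\omega)$. Since $\norm{Md}^2\le(\frac34+\frac1{10})\norm e^2$, we conclude that $\dist(h,\xs)\lesssim\norm e\lesssim\norm\noise$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bal}]
(i) Take $K$ from Lemma~\ref{lem:gauss} for a small accuracy $\eta$. Apply Lemma~\ref{lem:ulln} to $|\xi_1|\re\xi_2$, $(\re\xi_2)^2$ and $(\im\xi_2)^2$. Typically $\norm{Ab}\le\eta/\sqrt K$, and both $\norm{\re A^*h}^2$ and $\norm{\im A^*h}^2$ are within $\eta$ of $1/2$ for all unit $h$.

Let $p=b\circ\omega$ minimize $\norm{Ap}+\frac12\norm{p-b}$ over the torus $|p|=b$. Then $\norm{p-b}\le2\norm{Ab}$. For unit $h$, Lemma~\ref{lem:gauss}(b) gives
\[
\sum_j|\omega_j-1|^2|a_j^*h|^2\le K\norm{p-b}^2+4\eta^2\le8\eta^2.
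\]
So $A_R^TA_R$ and $A_I^TA_I$ are within $O(\eta)$ of $I/2$. Suppose $h=Ap\ne0$. Then the gradient of $\norm{Ap}$ along the torus has norm $\norm{A_Ih}/\norm h>1/2$, which contradicts minimality. Hence $Ap=0$.

(ii) Let $\Psi(g)=(|g^*\xs|\,g,\ gg^T)$. It takes values in the product of $\C^n$ and the complex symmetric matrices, viewed as a real Euclidean space. Put $g_j=\sqrt m\,a_j$. Since $\norm{A_Rh}^2-\norm{A_Ih}^2=\re\sum_j((\omega_ja_j)^*h)^2$, it suffices to find $\omega$ with $\sum_j\Psi(\omega_jg_j)=0$.

Let $\Psi'(g)=(i|g^*\xs|\,g,\ 2igg^T)$ be the derivative of $\Psi(e^{i\varphi}g)$ at $\varphi=0$, and define
\[
F_m(\zeta)=\frac1m\sum_j\Psi\big(e^{i\ip\zeta{\Psi'(g_j)}}g_j\big),\qquad F(\zeta)=\E F_m(\zeta).
\]
Then $F(0)=0$ and $\ip\zeta{DF(0)\zeta}=\E\ip\zeta{\Psi'(g_1)}^2$. The latter is positive for $\zeta\ne0$, because one component of $\Psi'$ is odd, the other is even, and the values of each span its space over $\R$. So $\ip{F(\zeta)}\zeta>0$ on a small sphere around the origin. The summands are continuous in $\zeta$, and their norms are integrable and independent of $\zeta$. Hence $F_m\to F$ uniformly on this sphere, in probability. With probability tending to one, $\ip{F_m(\zeta)}\zeta>0$ on the sphere, and Brouwer's theorem gives a zero of $F_m$ inside it.
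\end{proof}

\section{Conclusion}

With $m\ge Cn$ complex Gaussian measurements, RGPS with $t\in[1/2,1)$ and alternating projections recover the signal from almost every initial point. For $t<1/2$, including GPS, the attraction basin has a constant relative radius. Attracting cycles prevent the global theorem from holding for all $t$.

Three questions remain open. First, we have no bound on the time that a random orbit needs to reach the linear phase. Second, our cycles lie off the graph, so they do not decide whether GPS, or RGPS with $t<1/2$, converges from a random point of the graph, as the experiments in \cite{LZ} suggest. Third, the proof of the global theorem uses the curvature of the circles $|y_j|=b_j$, and so it does not apply to real measurements.

\end{document}
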